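\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fD}{\mathfrak D}
\newcommand{\y}{\mathbf y}
\newcommand{\sT}{\mathsf T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\hY}{\langle Y\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
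\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}

\begin{document}

\title{Integrals of automorphic Green's functions associated to arbitrary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Bruinier and K\"uhn expressed the integral of the automorphic Green's function of a Heegner divisor on $\Orth(2,p)$ through the logarithmic derivative of a Fourier coefficient of an Eisenstein series. We prove such a formula for every divisor on every irreducible non-compact arithmetic quotient of a Hermitian symmetric domain of dimension at least two. The Fourier coefficient is replaced by the period along the divisor of an Eisenstein series with values in differential forms. For Heegner divisors we evaluate this period and recover the known theorem. As a consequence, Rohrlich's modular Jensen formula extends to all meromorphic modular forms on these quotients.

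\section{Introduction}

Jensen's formula computes a mean value of $\log|f|$ from the zeros of $f$ and its value at one point. Its analogues for modular forms supply the archimedean terms in heights of divisors on Shimura varieties. The model is a theorem of Rohrlich \cite{Ro}. Let $f$ be a modular form of weight $k$ for $\SL_2(\Z)$ with $f(\infty)\neq0$ and divisor $\sum m_\tau[\tau]$, so that $\sum m_\tau=k/12$. With $\|f\|=|f|(4\pi y)^{k/2}$ one has
\begin{equation}\label{eq:rohr}
\frac3\pi\int\limits_{\SL_2(\Z)\bs\mathbb H}\log\|f\|\,\frac{dx\,dy}{y^2}
=\log|f(\infty)|+\sum_\tau m_\tau\left(12\frac{\zeta'(-1)}{\zeta(-1)}+6-\log\|\Delta(\tau)\|\right).
\end{equation}
The function in brackets does not depend on $f$. It comes from the Kronecker limit formula.

In higher dimension, formulas of this kind are known for special divisors. Let $L$ be an even lattice of signature $(2,p)$, where $p>2$, or $p=2$ and the Witt index is $1$. Let $G_{\beta,m}$ be the automorphic Green's function of the Heegner divisor $H(\beta,m)$ on the associated quotient $X_L$, see \cite{Br,OT}. The main theorem of Bruinier and K\"uhn \cite[Theorem 4.11]{BK} states that
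\begin{equation}\label{eq:bk}
\frac{2}{\deg H(\beta,m)}\int_{X_L}G_{\beta,m}\,\Omega^p
=\frac{C'(\beta,-m,0)}{C(\beta,-m,0)}+\log(4\pi)-\Gamma'(1),
\end{equation}
where $C(\beta,-m,s)$ is a coefficient of an Eisenstein series of weight $1+p/2$. For Borcherds products this is due to Kudla \cite{Ku}. These results enter the computations of arithmetic volumes in \cite{BBK,Ho,JP}. Unitary groups are treated in \cite{BH}, and Green forms for special cycles of higher codimension in \cite{GS}. Formula \eqref{eq:rohr} itself has been extended to other Fuchsian groups and to hyperbolic $3$-space, see \cite{CJS,HIPT}. We know of no such formula for general divisors on locally symmetric varieties of dimension greater than one. The known proofs of \eqref{eq:bk} use theta lifts or spherical functions, and both require the divisor to be totally geodesic.

In this paper we remove the restriction to Heegner divisors, and also the restriction to orthogonal groups.

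\bigskip

To state the result, let $X=\Gamma\bs\cD$ be an irreducible non-compact arithmetic quotient of a Hermitian symmetric domain of dimension $n\ge2$, with invariant K\"ahler form $\Omega$. Fix a minimal rational boundary component $\infty$. An \emph{automorphic Green's function} for a divisor $D$ is an integrable function $G$ which has the singularity $\log|f|$ along $D=\dv(f)$ and constant Laplacian elsewhere. Examples are $G_{\beta,m}$ and the logarithm of the Petersson norm of a modular form. We show that $G$ has a regularized value $G(\infty)$, which is read off from its constant Fourier coefficient.

In section \ref{sec:eis} we attach to the cusp an Eisenstein series $\cE(s)$ with values in $(n-1,n-1)$-forms. It has a simple pole at $s=1$. We call the constant term $\cK$ of its Laurent expansion the \emph{Kronecker limit form}. We define $Z_D(s)$ and $C(D,s)$ by
\begin{equation}\label{eq:defC}
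Z_D(s)=\int_D\cE(s),\qquad Z_D(1+2s)=-\tfrac12(4\pi)^{2s}\xi(1+2s)\,C(D,s),
\end{equation}
where $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.

\begin{theorem*}
(See Theorem \ref{thm:main}.) Every divisor $D$ on $X$ has an automorphic Green's function $G$, unique up to an additive constant. The form $\cK$ is absolutely integrable over $D$, and
\begin{equation}\label{eq:main1}
\frac1{\vol(X)}\int_XG\,\Omega^n=G(\infty)+\int_D\cK .
\end{equation}
The function $C(D,s)$ is holomorphic near $s=0$. If $\deg D\ne0$ and $G(\infty)=0$, then
\begin{equation}\label{eq:main2}
\frac2{\deg D}\int_XG\,\Omega^n=\frac{C'(D,0)}{C(D,0)}+\log(4\pi)-\Gamma'(1).
\end{equation}
\end{theorem*}

Nothing is assumed about the singularities of $D$ or about the way it meets the boundary. At a cusp of $X_L$ of level one we prove that $C(H(\beta,m),s)=C(\beta,-m,s)$ identically in $s$, so \eqref{eq:main2} becomes \eqref{eq:bk}. Cusps of higher level also lead to \eqref{eq:bk}, see section \ref{sec:heeg}. There we also treat modular curves and their products, which are excluded in \cite[Theorem 4.11]{BK} and in \cite{Ku}.

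Taking $G=\log\|F\|$, we obtain Rohrlich's formula for all meromorphic modular forms (Corollary \ref{cor:jensen}). For instance, let $F$ be holomorphic and let $\infty$ be a zero-dimensional cusp of a tube domain, as for orthogonal, Hilbert or Siegel modular forms. Then $G(\infty)$ is a weighted mean of $\log|a(\lambda)|$, where $a(\lambda)$ runs through the Fourier coefficients at the vertices of the Newton polyhedron of $F$. Moreover,
\begin{equation}\label{eq:K}
\cK=\left(E^*-\frac1{n\vol(X)}\right)\Omega^{n-1}-\frac{2(n-1)}n\,dd^cE^*\wedge\Omega^{n-2},
\end{equation}
where $E^*$ is the constant term of the scalar Eisenstein series at its first pole.

The proof applies Jensen's formula on the complex geodesics issuing from the cusp. It studies the constant Fourier coefficient of $G$ along rays. At one end of a ray we find $G(\infty)$. At the other end, equidistribution of horospheres produces the integral of $G$. For modular forms this constant coefficient is a Ronkin function (see \cite{PR}), and its slope is the order function used by Poor and Yuen \cite{PY}. The idea is close to the Lelong--Jensen formula \cite{De} and to Zagier's treatment of closed horocycles \cite{Za}. Two further arguments are needed. A Liouville theorem on the cone shows that the harmonic form representing $D$ contributes only through its degree. A positivity argument gives the convergence of $\int_D\cK$.

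We do not claim that the period of a general divisor can be expressed by $L$-functions. Compact quotients, which have no cusp, and cycles of higher codimension are not considered.

\section{Cusps and constant terms}\label{sec:cusp}

Let $\mathbf G$ be a $\Q$-simple adjoint group of positive $\Q$-rank. We assume that the symmetric space $\cD$ of $\cG=\mathbf G(\R)^0$ is Hermitian of dimension $n\ge2$. Let $\Gamma\subset\cG$ be arithmetic and $X=\Gamma\bs\cD$. Divisors on $X$ are identified with $\Gamma$-invariant divisors on $\cD$, and integrals are taken in the orbifold sense. We normalize $dd^c\log|f|^2=\delta_{\dv(f)}$. The letters $A$ and $\delta$ denote large and small positive constants, which may change from line to line.

We recall some facts from \cite[Chapter III]{AMRT} and \cite{BB}. Let $\cF$ be a minimal rational boundary component, which we call the cusp $\infty$. Let $P\subset\cG$ be its stabilizer and $U$ the center of the unipotent radical of $P$. There is a self-adjoint homogeneous cone $\cC\subset U$ and a realization
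\[
\cD=\{Z=(z,w,\zeta)\in U_\C\times\C^l\times\cF;\quad \y(Z)\in\cC\},\qquad \y(Z)=\Im z-h_\zeta(w,w),
\]
with $h_\zeta$ real bilinear. The map $\y$ is $P$-equivariant, and $U$ acts by translation of $z$. The group $P$ contains the dilations $a_t(z,w,\zeta)=(tz,t^{1/2}w,\zeta)$. The centralizer $P'$ of $U$ in $P$ is transitive on the fibers of $\y$. Since $\cF$ is minimal, $\Gamma'=\Gamma\cap P'$ is cocompact in $P'$.

Let $\rho$ be a positive multiple of that power of the characteristic function of $\cC$ which is homogeneous of degree one. We also write $\rho$ for $\rho\circ\y$. The Bergman kernel is a negative power of $\rho$ times a function of $\zeta$. We let $\Omega$ be the multiple of the Bergman form which restricts to $-2dd^c\log\rho$ for fixed $(w,\zeta)$, and put $\vol(X)=\int_X\Omega^n$. At points with $w=0$ the three factors are orthogonal. We fix such a point $o$ with $\rho(o)=1$, and write $e=\y(o)$ and $\cG_o$ for the stabilizer of $o$.

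The group $\Gamma_P=\Gamma\cap P$ is a lattice in the stabilizer $P^1\subset P$ of $\rho$. In the coordinates $g=pa_tk$, the measure on $\Gamma_P\bs\cG$ corresponding to $\Omega^n$ is
\begin{equation}\label{eq:haar}
dg=v\,t^{-h}\,dp\,\frac{dt}t\,dk,\qquad h=\dim U+l\ge2 .
\end{equation}
Here $dp$ and $dk$ are the invariant probability measures on $\Gamma_P\bs P^1$ and $\cG_o$, and this defines $v>0$.

Put $\cC_1=\{Y\in\cC;\ \rho(Y)=1\}$, and let $dY$ be the invariant probability measure on $S=\Gamma_P\bs\cC_1$. For $Y\in\cC_1$ let $\hY$ be the least $x\ge2$ such that $x^{-1}e\le\gamma Y\le xe$ for some $\gamma\in\Gamma_P$, in the order defined by $\overline\cC$. Let $d$ be the distance from the base point in $X$ or in $\Gamma\bs\cG$. By reduction theory,
\begin{equation}\label{eq:tails}
\vol\{d>R\}\ll e^{-\delta R},\qquad \int_{\hY>x}dY\ll x^{-\delta}.
\end{equation}
The injectivity radius of $\Gamma\bs\cG$ is $\gg e^{-Ad}$. On $\y^{-1}(tY)$ we have $d\ll\log\hY+|\log t|$.

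We call a function or measure $\nu$ \emph{strongly integrable} if $\int e^{\delta d}|\nu|<\infty$ for some $\delta>0$. Functions in $L^q$ with $q>1$ have this property. Conversely, if $\nu$ has it, then so does the function which assigns to $Z\in\cD$ the mass of $|\nu|$ on a ball of fixed radius about $Z$. This function is also $O(e^{Ad})$, so it lies in $L^q$ for some $q>1$.

The \emph{constant term} $\varphi^0(Y)$ of a $\Gamma'$-invariant function $\varphi$ on $\cD$ is its mean over $\Gamma'\bs\y^{-1}(Y)$. The definition extends to distributions. We define a positive $(n-1,n-1)$-form $\eta$ by requiring, for all $(1,1)$-forms $\alpha$, that
\[
(\alpha\wedge\eta)_Z=\frac{\alpha_Z(\y(Z),i\y(Z))}{\Omega_Z(\y(Z),i\y(Z))}\;\Omega^n_Z .
\]
Here elements of $U_\C$ are viewed as tangent vectors. The form $\eta$ is $P$-invariant, and $\Omega\wedge\eta=\Omega^n$. We further put
\[
\tr\alpha=\alpha\wedge\Omega^{n-1}/\Omega^n,\qquad \Delta\varphi=\tr(2dd^c\varphi),\qquad \fD=t^2\partial_t^2,
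\]
where $\fD$ acts on functions of $tY\in\cC$. The metric induced on $\cC$ is the Hessian of $-\log\rho$, up to a factor. It is a product metric on $\R_{>0}\times\cC_1$. Hence \eqref{eq:haar} gives, on functions of $\y$,
\begin{equation}\label{eq:lapl}
n\Delta=(t\partial_t)^2-h\,t\partial_t+\Delta_S,
\end{equation}
with the Laplacian $\Delta_S$ of $\cC_1$. In particular, $\Delta$ commutes with $\fD$.

\begin{lemma}\label{lem:radial}
If $\varphi$ is locally integrable and $\Gamma'$-invariant, then $(2dd^c\varphi\wedge\eta/\Omega^n)^0=\fD\varphi^0$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\varphi$ is smooth. On the line $Z+(x+iy)\y(Z)$ we have $\rho=(1+y)\rho(Z)$. Therefore
\[
(2dd^c\varphi\wedge\eta/\Omega^n)(Z)=(\partial_x^2+\partial_y^2)\,\varphi\big(Z+(x+iy)\y(Z)\big)\big|_{x=y=0}.
\]
Translations by $U_\C$ commute with $P'$. So the mean of $\varphi(Z+(x+iy)\y(Z))$ over $\y(Z)=Y$ is $\varphi^0((1+y)Y)$, and the claim follows.
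\end{proof}

The next two lemmas are needed for divisors which do not come from modular forms.

\begin{lemma}\label{lem:harm}
Let $\omega$ be a closed real $P'$-invariant $(1,1)$-form on $\cD$ with constant trace, and put $r=\omega\wedge\eta/\Omega^n$. Then $\Delta r$ is a function of $\y$ which is homogeneous of degree $2$.
\end{lemma}

\begin{proof}
For $u,u'\in U$ the function $\omega(u,iu')$ depends only on $\y$ and is symmetric in $u,u'$. Since $d\omega=0$, its derivative in a direction $u''$ is symmetric in $u,u',u''$. So it is a Hessian. Thus there is a function $\psi$ on $\cC$ such that $\omega_1=\omega-2dd^c(\psi\circ\y)$ satisfies $\omega_1(u,iu')=0$ for all $u,u'$. In particular $r=\fD\psi$.

The form $\iota_u\omega_1$ is closed, because $\omega_1$ is closed and $U$-invariant. Its Lie derivative along $iu'$ is $d(\omega_1(u,iu'))=0$. As $\omega_1$ has type $(1,1)$, the form $\iota_{iu}\omega_1$ is invariant under $iu'$ as well. By Cartan's formula, $\mathcal L_{iu'}\mathcal L_{iu}\omega_1=0$. So the coefficients of $\omega_1$ are affine functions of $\Im z$.

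At $(itY,0,\zeta)$ the metrics on the three orthogonal factors are proportional to $t^{-2}$, $t^{-1}$ and $1$. The trace of $\omega_1$ on the first factor vanishes. Hence $\tr\omega_1$ is a polynomial of degree at most $2$ in $t$. Now $\Delta r=\fD\Delta\psi=-\fD\tr\omega_1$.
\end{proof}

\begin{lemma}\label{lem:liou}
Let $r$ be a smooth function on $\Gamma_P\bs\cC$ with $\Delta(r\circ\y)=0$. If $r(tY)\ll\hY(t^\delta+t)$ for some $0<\delta<1$, then $r=0$.
\end{lemma}

\begin{proof}
For small $\epsilon>0$ there is a function $W\gg\hY^{1+\epsilon}$ on $S$ with $\Delta_SW=O(\epsilon)W$. If $S$ is compact, take $W=1$. Otherwise take the sum, over all classes of minimal rational parabolic subgroups for $S$, of the Eisenstein series formed with the $(1+\epsilon)$-th power of the modulus character. These series converge, have positive terms, and have eigenvalue $O(\epsilon)$. The rational root system of $S$ is of type $A_{m-1}$ with $m\ge2$, see \cite[Chapter II]{AMRT}. A Siegel set has coordinates $y_1\gg\dots\gg y_m$ with $\prod y_i=1$. On it $\hY\ll\max(y_1,1/y_m)$, while the modulus character is
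\[
\gg\prod_{i<j}(y_i/y_j)^{1/2}\gg\max(y_1,1/y_m)^{m/2}.
\]
This gives the lower bound for $W$.

Put $B=(t^{\delta/2}+t^{3/2})W$. Both exponents lie in $(0,h)$, so \eqref{eq:lapl} shows that $\Delta B<0$ for small $\epsilon$. The quotient $r/B$ tends to $0$ at infinity in $\Gamma_P\bs\cC$. If it had a positive maximum $M$, then $MB-r$ would have a minimum at a point where its Laplacian is negative. Hence $r\le0$. The same argument applies to $-r$.
\end{proof}

\section{Eisenstein series}\label{sec:eis}

For $\Re(s)>1$ we define
\begin{equation}\label{eq:defE}
\cE(s)=\frac1{sv}\sum_{\gamma\in\Gamma_P\bs\Gamma}\gamma^*\big(\rho^{s+h-1}\eta\big).
\end{equation}
Let $\bar\eta$ be the $\cG$-invariant form with $\bar\eta_o=\int_{\cG_o}k^*\eta_o\,dk$. It is closed and positive, and $\Omega\wedge\bar\eta=\Omega^n$. We put
\[
\deg D=\int_D\bar\eta .
\]
If $\cD$ is irreducible, then $\bar\eta=\Omega^{n-1}$. We shall see that this also holds if $\cF$ is a point.

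We write $\bar\varphi$ for the mean of a function on $\Gamma\bs\cG$, and $|g|$ for the distance of $g\in\cG$ from $1$. The representation of $\cG$ on the functions of mean zero has a spectral gap, and $a_t$ is exponentially mixing \cite[Theorem 1.12, Corollary 3.5]{KM}. That is, for some $j$ and all $0<t\le1$, the mean of $\psi(x)\varphi(xa_t)$ equals
\begin{equation}\label{eq:mix}
\bar\psi\,\bar\varphi+O\big(t^\delta\|\psi\|_{C^j}\|\varphi\|_{C^j}\big).
\end{equation}
For a $C^1$-function put $\varphi^*(x)=\sup_{|g|\le1}(|\varphi|+|\nabla\varphi|)(xg)$.

\begin{lemma}\label{lem:equi}
If $\varphi^*$ is strongly integrable, then for $0<t\le1$ and $y\in\cG$,
\[
\int_{\Gamma'\bs P'}\varphi(pa_ty)\,dp=\bar\varphi+O(e^{A|y|}t^\delta).
\]
Here $dp$ has total mass one. If $\|\varphi\|_{C^1}<\infty$, the error is $O(\|\varphi\|_{C^1}e^{A|y|}t^\delta)$, uniformly in $\varphi$.
\end{lemma}

\begin{proof}
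We use the thickening argument of Margulis. Let $q$ be distributed according to a smooth bump function of radius $\epsilon$ in the parabolic subgroup opposite to $P$. Since $P'$ contains the unipotent radical of $P$, the point $pq$ has a smooth density $\psi$ on $\Gamma\bs\cG$, and $\|\psi\|_{C^j}\ll\epsilon^{-A}$. We have $|a_t^{-1}qa_t|\ll\epsilon$. Replace $p$ by $pq$, smooth $\varphi$ at the scale $\epsilon$, and apply \eqref{eq:mix}. For $y=1$ the error is $O(\|\varphi\|_{C^1}(\epsilon+\epsilon^{-A}t^\delta))$, and we take for $\epsilon$ a small power of $t$. Right translation by $y$ multiplies the $C^1$-norm by $O(e^{A|y|})$. This proves the second assertion.

If we thicken instead with $\epsilon$ a small multiple of $e^{-A|y|}$, we obtain for any $\varphi$
\begin{equation}\label{eq:L1}
\int_{\Gamma'\bs P'}|\varphi(pa_ty)|\,dp\ll e^{A|y|}\|\varphi^*\|_{L^1}.
\end{equation}
Now cut off $\varphi$ at $d=R$. This gives $\varphi=\varphi_1+\varphi_2$ with $\|\varphi_1\|_{C^1}\ll e^{AR}$ and $\|\varphi_2^*\|_{L^1}\ll e^{-\delta R}$. The first assertion follows on taking for $e^{-R}$ a small power of $t$.
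\end{proof}

Let $f\ge0$ be a smooth function with compact support in $(0,\infty)$ and $\int f(\tau)\,d\tau/\tau=1$. We consider the positive forms
\[
\cE_t=\frac1v\sum_{\gamma\in\Gamma_P\bs\Gamma}\gamma^*\big(f(\rho/t)\rho^h\eta\big).
\]

\begin{proposition}\label{prop:count}
For $0<t\le1$ we have $\cE_t=\bar\eta/\vol(X)+O(e^{Ad}t^\delta)$ pointwise on $X$.
\end{proposition}

\begin{proof}
The set $\{\rho\ge t/2\}$ in $\Gamma_P\bs\cG$ has volume $O(t^{-h})$. Packing it with disjoint balls, we find
\begin{equation}\label{eq:pack}
\#\{\gamma\in\Gamma_P\bs\Gamma;\ \rho(\gamma Z)\ge t\}\ll e^{Ad(Z)}t^{-h}\qquad(t>0).
\end{equation}
Hence the vector valued function $\mathbf e(g)=(g^*\cE_t)_o$ and its first derivatives are $O(e^{Ad(g)})$, uniformly in $t$. For a test function $\chi$ on $\Gamma\bs\cG$, unfolding gives
\[
\int\mathbf e\,\chi\,dg=\int_0^\infty\!\int_{\cG_o}\left(\int_{\Gamma_P\bs P^1}\chi(pa_\tau k)\,dp\right)k^*\eta_o\,dk\,f(\tau/t)\frac{d\tau}\tau .
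\]
Decompose $\Gamma_P\bs P^1$ into the sets $\Gamma'\bs P'y$. We may choose $y$ to commute with $a_\tau$ and to satisfy $|y|\ll\log\langle ye\rangle$. Use Lemma \ref{lem:equi} when $\langle ye\rangle$ is less than a small power of $1/t$, and \eqref{eq:tails} otherwise. It follows that the inner integral is $\bar\chi+O(\|\chi\|_{C^1}t^\delta)$.

Take for $\chi$ a bump function of integral one and radius $\epsilon$ about $g$. Then $\mathbf e(g)-\bar\eta_o/\vol(X)\ll e^{Ad(g)}(\epsilon+\epsilon^{-A}t^\delta)$, and we let $\epsilon$ be a small power of $t$.
\end{proof}

By \eqref{eq:pack}, the series \eqref{eq:defE} converges, and locally $\cE_t=0$ for large $t$. Put $\hat f(s)=\int f(\tau)\tau^{-s}d\tau$, so that $\hat f(1)=1$. Then
\begin{equation}\label{eq:mellin}
s\hat f(s)\,\cE(s)=\frac{\bar\eta}{(s-1)\vol(X)}+\int_0^1\Big(\cE_t-\frac{\bar\eta}{\vol(X)}\Big)t^{s-2}dt+\int_1^\infty\cE_t\,t^{s-2}dt .
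\end{equation}
This continues $\cE(s)$ to a punctured neighborhood of $s=1$.

\begin{definition}
The Kronecker limit form $\cK$ is defined by
\[
\cE(s)=\frac{\bar\eta}{(s-1)\vol(X)}+\cK+O(s-1).
\]
\end{definition}

Suppose that $\cF$ is a point. Then $h=n$ and $\Omega=-2dd^c\log\rho$. The component of $\Omega$ along the line spanned by $\y(Z)$ is $\Omega_1=2\,d\log\rho\wedge d^c\log\rho$. Therefore
\[
\eta=n\Omega^{n-1}-n(n-1)\Omega_1\wedge\Omega^{n-2},\qquad 2dd^c\rho^w=w\rho^w(w\Omega_1-\Omega).
\]
With $w=s+n-1$ and the scalar Eisenstein series $E(Z,w)=v^{-1}\sum_{\Gamma_P\bs\Gamma}\rho(\gamma Z)^w$ we get
\[
\cE(s)=\frac nw\,E\,\Omega^{n-1}-\frac{2n(n-1)}{sw^2}\,dd^cE\wedge\Omega^{n-2}.
\]
Since $E\,\Omega^n=s\,\cE(s)\wedge\Omega$, the residue of $E$ at $w=n$ is $1/\vol(X)$. If $E^*$ denotes the constant term there, we obtain $\bar\eta=\Omega^{n-1}$ and formula \eqref{eq:K}.

\section{Green's functions associated with arbitrary divisors}\label{sec:green}

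\subsection{Modular forms}

A modular form of weight $k$ is a $\Gamma$-invariant section of the rational power of the canonical bundle whose first Chern form is $k\Omega$. Multipliers of finite order are allowed, and they are removed by passing to a power. In our coordinates the Petersson norm $\|F\|$ is $|F|\rho^k$ times a positive function of $\zeta$. We take this function to be $1$ if $\cF$ is a point.

Let $F\ne0$ be holomorphic. It has a Fourier--Jacobi expansion $F=\sum F_\lambda$, indexed by the dual $\Lambda$ of the lattice $\Gamma\cap U$. We write
\[
\|F_\lambda\|=\theta_\lambda\,\rho^ke^{-2\pi\lambda(\y)}.
\]
Then $\theta_\lambda$ is the norm of a holomorphic section of a line bundle on the compact orbifold $\Gamma'\bs(\C^l\times\cF)$. Integrals involving $\theta_\lambda$ refer to the invariant probability measure on this orbifold. At a zero-dimensional cusp of a tube domain, $\theta_\lambda$ is just the absolute value of a Fourier coefficient.

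By the Koecher principle, $\log\|F\|\le A(1+d)$, and $F_\lambda=0$ unless $\lambda\ge0$ on $\cC$. We call $Y\in\cC_1$ \emph{generic} if the minimum of $\lambda(Y)$ over all $\lambda$ with $F_\lambda\neq0$ is attained at a single index $\lambda_Y$. Almost all $Y$ are generic. Comparison with a fixed index shows that $0\le\lambda_Y(Y)\ll\min(|Y|,\hY)$, where $|Y|$ is a Euclidean norm. We put
\begin{equation}\label{eq:bF}
b_F(Y)=\int\log\theta_{\lambda_Y}.
\end{equation}
The cone $\cC$ is covered by the $\Gamma_P$-translates of finitely many rational polyhedral cones in $\overline\cC$ \cite[Chapter II]{AMRT}. By Dickson's lemma only finitely many $\lambda_Y$ occur on each of them. So there are finitely many $\lambda_Y$ modulo $\Gamma_P$, and $b_F$ takes finitely many values.

\begin{proposition}\label{prop:form}
Let $\phi=\log\|F\|$, and let $Y$ be generic.

i) There is a convex function $u_F(\cdot,Y)$, decreasing to $0$, such that
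\[
\phi^0(tY)=-2\pi\lambda_Y(Y)\,t+k\log t+b_F(Y)+u_F(t,Y).
\]

ii) We have $u_F(t,Y)\ll\log\hY+\log^+(1/t)$. For $t\ge1$ we have $\int_Su_F(t,Y)\,dY\ll t^{-\delta}$.

iii) We have $|\phi|^0(tY)\ll t\hY+\log\hY+|\log t|$, and $\phi$ is strongly integrable.
\end{proposition}

\begin{proof}
i) Fix $(w,\zeta)$ with $\theta_{\lambda_Y}(w,\zeta)\ne0$, and write $F/F_{\lambda_Y}=1+\psi$. The mean of $\log|1+\psi|$ over the torus $\y=tY$ is convex in $t$, by plurisubharmonicity. All frequencies of $\psi$ are positive at $Y$. Hence $|\psi|<1$ for large $t$, and then the mean vanishes by the power series of the logarithm. Integration over $(w,\zeta)$ gives the assertion.

ii) For $t\le1/\hY$ the first estimate follows from i) and $\phi\le A(1+d)$. For larger $t$ it follows by monotonicity.

For the second estimate, choose the representative $Y$ with $e/\hY\le Y\le\hY e$. Let $g(Y)$ be the minimum of $(\lambda-\lambda_Y)(Y)$ over the indices $\lambda\ne\lambda_Y$ with $F_\lambda\ne0$. Cauchy's estimate on $\y=e/(2\hY)$ gives $\sum_\lambda\sup\theta_\lambda\,e^{-2\pi\lambda(Y)}\ll\hY^A$. So for $t\ge1$,
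\[
\epsilon:=\sum_{\lambda\ne\lambda_Y}\sup\theta_\lambda\,e^{-2\pi t(\lambda-\lambda_Y)(Y)}\le\exp\big(A\hY-2\pi(t-1)g(Y)\big).
\]
A small negative power of $\theta_{\lambda_Y}$ is integrable. Therefore $u_F(t,Y)\le\int\log(1+\epsilon/\theta_{\lambda_Y})\ll\epsilon^\delta$.

Suppose that $\hY\le x$ and $g(Y)<t^{-1/2}$. Then $|\mu(Y)|<t^{-1/2}$ for some non-zero $\mu\in\Lambda$ with $|\mu|\ll x^2$. The set of such $Y$ has measure $O(x^At^{-1/2})$. Take for $x$ a small power of $t$. By \eqref{eq:tails}, we have $\epsilon\ll\exp(-t^{1/2})$ outside a set of measure $O(t^{-\delta})$. On that set we use the first estimate and the Cauchy--Schwarz inequality.

iii) From $|\phi|=2\phi^+-\phi$ and i) we get
\[
|\phi|^0(tY)\ll t\lambda_Y(Y)+\log\hY+|\log t|,
\]
which implies the first claim. Cover $X$ by finitely many Siegel sets. Each belongs to a minimal parabolic subgroup, which stabilizes a minimal rational boundary component. We apply the last estimate at that component. Let $a$ be the coordinate in the split torus, $\vartheta$ the highest rational root, and $2\varrho$ the sum of the positive roots with multiplicities. On the Siegel set $|\y|\ll a^\vartheta$, so the constant term of $|\phi|$ is $O(a^\vartheta+d)$. The measure is $a^{-2\varrho}da$. Since $n\ge2$, every simple root occurs in $2\varrho-\vartheta$ with a positive coefficient. Hence $e^{\delta d}|\phi|$ is integrable for small $\delta$.
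\end{proof}

\subsection{Green's functions and their constant terms}

\begin{definition}
An automorphic Green's function for a divisor $D$ is a real function $G\in L^1(X)$ such that the distribution $\Delta G-\tr\delta_D$ is constant.
\end{definition}

We need a smoothing operator adapted to $\Delta$. Let $g(Z,Z')>0$ be the Green kernel of $\cD$. Let $\chi$ be a smooth convex function with $\chi(x)=0$ for $x\le1$ and $\chi'(x)=1$ for large $x$. Let $\sQ$ be the integral operator with kernel $\chi(g)\ge0$. Then
\begin{equation}\label{eq:T}
\Delta\sQ=\sQ\Delta=\sT-1,
\end{equation}
where the kernel of $\sT$ is a positive multiple of $\chi''(g)|\nabla g|^2$. This kernel is smooth, symmetric and invariant, has mass one, and is supported within bounded distance of the diagonal. By the spectral gap and interpolation, $\sT^j\varphi\to\bar\varphi$ exponentially fast in $L^q(X)$ for $1<q\le2$. By density we also have convergence in $L^1(X)$.

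The Baily--Borel boundary has codimension at least $2$, so every divisor on $X$ is algebraic. All assertions below extend by linearity. We therefore assume that
\[
0\le D\le\dv(F)
\]
for a holomorphic modular form $F$, and we keep the notation $\phi=\log\|F\|$.

\begin{proposition}\label{prop:exist}
The measure $\tr\delta_D$ is strongly integrable. There is an automorphic Green's function $G$ for $D$, unique up to an additive constant. It satisfies $|G|\le|\phi|+A(1+d)$.
\end{proposition}

\begin{proof}
By the Poincar\'e--Lelong formula, the mass of $\nu=\tr\delta_D$ on a ball is $\ll1+\int|\phi|$, where the integral is over the ball of twice the radius. So $\nu$ is strongly integrable, and $\sT\nu\in L^q$ for some $q>1$. By \eqref{eq:T}, the strongly integrable function
\[
G=-\sQ\sum_{j\ge0}\sT^j(\nu-\bar\nu)
\]
satisfies $\Delta G=\nu-\bar\nu$. An integrable harmonic function is fixed by $\sT$, hence constant. This proves uniqueness.

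We have $\sT G-G=\sQ(\nu-\bar\nu)\ge-A$. Iterating, and using the bound for the injectivity radius, we get
\[
G\le\sT^{j+2}G+A(j+2)=\bar G+O(e^{Ad-\delta j})+A(j+2).
\]
For $j$ a suitable multiple of $1+d$ this gives $G\le A(1+d)$. The function $\phi-G$ is a Green's function for the effective divisor $\dv(F)-D$, so it satisfies the same upper bound.
\end{proof}

Put $k=\deg D/\vol(X)$ and
\[
\omega=\delta_D-2dd^cG .
\]
This current is closed of type $(1,1)$ and has constant trace. By the K\"ahler identities it is also coclosed, so it is a smooth harmonic form. In particular $G-\log|f|$ is smooth for every local equation $f$ of $D$. By interior elliptic estimates, $\omega$ and each of its covariant derivatives are $\ll1+\int|G|$, where the integral is over the unit ball about the given point.

The cutoff functions $\chi_R=\sT\mathbf 1_{\{d\le R\}}$ have uniformly bounded derivatives, supported where $d\ge R-A$. Hence $\int G\,dd^c\chi_R\wedge\bar\eta\to0$ as $R\to\infty$, and
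\begin{equation}\label{eq:deg}
\int_X\omega\wedge\bar\eta=\deg D .
\end{equation}
For $G=\phi$ this shows that $k$ is the weight of $F$.

\begin{proposition}\label{prop:const}
i) We have $(\omega\wedge\eta/\Omega^n)^0=k$.

ii) For almost all $Y\in\cC_1$,
\begin{equation}\label{eq:const}
G^0(tY)=\alpha(Y)\,t+k\log t+b(Y)+u(t,Y),
\end{equation}
where $u$ is convex in $t$, $0\le u\le u_F$, and $\fD u=(\delta_D\wedge\eta/\Omega^n)^0$. Moreover, $b(Y)\ll\log\hY$ and $\alpha(Y)\ll\hY\log\hY$.
\end{proposition}

\begin{proof}
i) Let $r=(\omega\wedge\eta/\Omega^n)^0$. The bounds for $\omega$, together with Propositions \ref{prop:form} and \ref{prop:exist}, give
\begin{equation}\label{eq:rbound}
|r(tY)|+|\Delta r(tY)|\ll t\hY+\log\hY+|\log t| .
\end{equation}
Apply Lemma \ref{lem:harm} to the average of $p^*\omega$ over $p\in\Gamma'\bs P'$. It shows that $\Delta r$ is homogeneous of degree $2$. Letting $t\to\infty$ in \eqref{eq:rbound}, we find $\Delta r=0$.

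Next apply Lemma \ref{lem:equi} to $\varphi(g)=(g^*\omega)_o\wedge\eta_o/\Omega_o^n$. By \eqref{eq:deg} its mean is $k$. Hence $r(tY)-k\ll\hY^At^\delta$ for $t\le1$. We use this when $\hY\le t^{-\delta/(2A)}$, and \eqref{eq:rbound} otherwise. With a smaller $\delta$ it follows that $r(tY)-k\ll\hY(t^\delta+t)$ for all $t$. By Lemma \ref{lem:liou} we have $r=k$.

ii) Locally, $G^0$ is the sum of a convex and a smooth function, so it is continuous. Lemma \ref{lem:radial} and i) give
\[
\fD(G^0-k\log t)=(\delta_D\wedge\eta/\Omega^n)^0 .
\]
The right hand side lies between $0$ and the same expression for $\dv(F)$. So on a generic ray the second derivative of $G^0-k\log t$ is a measure $\nu_Y$ with $0\le\nu_Y\le\partial_t^2u_F$. The function $u(t,Y)=\int_t^\infty(\tau-t)\,d\nu_Y(\tau)$ satisfies $0\le u\le u_F$, and $G^0-k\log t-u$ is affine in $t$. This is \eqref{eq:const}. The bounds for $\alpha$ and $b$ follow by evaluating it at $t=1/\hY$ and $t=2/\hY$.
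\end{proof}

\begin{definition}
The value of $G$ at the cusp is $G(\infty)=\int_Sb(Y)\,dY$.
\end{definition}

Note that $b(Y)$ is determined by the behavior of $G^0(tY)$ as $t\to\infty$. So $G(\infty)$ is linear in $G$ and depends only on the restriction of $G$ to a neighborhood of the cusp.

\subsection{Integrals over Green's functions}

\begin{theorem}\label{thm:main}
Let $D$ be any divisor on $X$, and let $G$ be an automorphic Green's function for $D$.

i) The form $\cK$, and the forms $\cE(s)$ for $s\ne1$ close to $1$, are absolutely integrable over $D$. The function $Z_D(s)$ is meromorphic near $s=1$, and
\[
Z_D(s)=\frac{\deg D}{(s-1)\vol(X)}+\int_D\cK+O(s-1).
\]

ii) We have
\[
\frac1{\vol(X)}\int_XG\,\Omega^n=G(\infty)+\int_D\cK .
\]
If $\deg D\ne0$ and $G(\infty)=0$, this is equivalent to \eqref{eq:main2}.
\end{theorem}

\begin{proof}
We may assume that $0\le D\le\dv(F)$. Put $u(t)=\int_Su(t,Y)\,dY$. This function is convex, and $u(t)\ll t^{-\delta}$ for $t\ge1$ by Proposition \ref{prop:form}. For any measurable $\psi\ge0$, unfolding with \eqref{eq:haar} and Proposition \ref{prop:const} gives
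\begin{equation}\label{eq:unfold}
\frac1v\int_D\sum_{\gamma\in\Gamma_P\bs\Gamma}\gamma^*\big(\psi(\rho)\rho^h\eta\big)=\int_0^\infty\psi(t)\,\fD u(t)\,\frac{dt}t .
\end{equation}
Take $\psi(t)=t^{s-1}$. Since $u(t)=\int_t^\infty(\tau-t)u''(\tau)\,d\tau$, Tonelli's theorem yields, for real $s>1$,
\begin{equation}\label{eq:Zu}
Z_D(s)=(s-1)\int_0^\infty u(t)\,t^{s-2}\,dt .
\end{equation}

We now study $u$ near $t=0$. Let $\varpi$ be the image under $\y$ of the kernel of $\sT$ at $o$, and let $\varpi_0$ be the image of $\varpi$ under $\rho$. Both are smooth probability densities with compact support. For $y\in P^1$ and $Y=ye$, Lemma \ref{lem:equi} shows that
\[
\int G^0(t\,yY')\,d\varpi(Y')=(\sT G)^0(tY)=\bar G+O(\hY^At^\delta)\qquad(t\le1).
\]
Insert \eqref{eq:const} and absorb the term containing $\alpha$ into the error. This has to be done before integrating over $S$, because $\alpha$ need not be integrable. What remains on the left is $O(\log(\hY/t))$. Now integrate over $y\in\Gamma_P\bs P^1$. Use the asymptotic formula where $\hY$ is less than a small power of $1/t$, and the logarithmic bound with \eqref{eq:tails} elsewhere. By the invariance of the measure on $\Gamma_P\bs P^1$ we obtain
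\begin{equation}\label{eq:small}
\tilde u(t):=\int u(t\tau)\,d\varpi_0(\tau)=-k\log t-k\ell+\bar G-G(\infty)+O(t^\delta),
\end{equation}
where $\ell=\int\log\tau\,d\varpi_0(\tau)$.

Replacing $u$ by $\tilde u$ multiplies \eqref{eq:Zu} by $\int\tau^{1-s}d\varpi_0(\tau)=1-\ell(s-1)+\cdots$. Hence \eqref{eq:Zu} converges for $1<s<1+\delta$, and \eqref{eq:small} implies
\begin{equation}\label{eq:laurent}
Z_D(s)=\frac k{s-1}+\bar G-G(\infty)+O(s-1).
\end{equation}

It remains to interchange the Laurent expansion with the integral over $D$. In the definition of $\cE_t$ we take for $f(\tau)\,d\tau/\tau$ the multiplicative convolution of $\varpi_0$ with itself. By \eqref{eq:unfold},
\[
\int_D\cE_t=\int(\fD\tilde u)(t\tau)\,d\varpi_0(\tau).
\]
Integrating by parts, we see that this is $O(t^{-\delta})$ for $t\ge1$, and $k+O(t^\delta)$ for $t\le1$.

For $t\le1$ consider the signed measure $\sigma_t$ on $D$ given by $\cE_t-\bar\eta/\vol(X)$. We have just shown that its total mass is $O(t^\delta)$. On $\{d\le R\}$ its negative part has mass $O(e^{AR}t^\delta)$, by Proposition \ref{prop:count}. On $\{d>R\}$ its negative part is at most $\bar\eta/\vol(X)$, because $\cE_t$ is positive. There it has mass $O(e^{-\delta R})$, by Proposition \ref{prop:exist}. Taking for $e^{-R}$ a small power of $t$, we conclude that $\int_D|\sigma_t|\ll t^\delta$.

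Thus both integrals in \eqref{eq:mellin} converge in $L^1(D)$ for $s$ near $1$. This proves i), and comparison with \eqref{eq:laurent} proves the formula in ii). The equivalence with \eqref{eq:main2} follows from
\[
(4\pi)^{2s}\xi(1+2s)=\frac1{2s}+\frac{\log(4\pi)-\Gamma'(1)}2+O(s).\qedhere
\]
\end{proof}

For a holomorphic modular form we define $\log|F(\infty)|=\int_Sb_F(Y)\,dY$, with $b_F$ as in \eqref{eq:bF}. This is a finite convex combination of the numbers $\int\log\theta_\lambda$. By Proposition \ref{prop:form} it is the value of $\log\|F\|$ at the cusp. It is therefore additive in $F$ and extends to quotients.

\begin{corollary}\label{cor:jensen}
Every meromorphic modular form $F\ne0$ on $X$ satisfies
\[
\frac1{\vol(X)}\int_X\log\|F\|\,\Omega^n=\log|F(\infty)|+\int_{\dv(F)}\cK .
\]
\end{corollary}

\section{Heegner divisors}\label{sec:heeg}

We use the notation of \cite{BK}. Let $(L,q)$ be an even lattice of signature $(2,p)$, and put $\kappa=1+p/2$. Our standing assumptions mean that $p>2$, or that $p=2$ and the Witt index is $1$. Let $z\in L$ be primitive isotropic of level $N$, so that $(z,L)=N\Z$, and let $K=(L\cap z^\perp)/\Z z$. Then $\cD=K_\R+i\cC$. We take $\rho(Y)=4\pi\sqrt{q(Y)}$, so that $\Omega$ and the Petersson norm agree with those of \cite{BK}.

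For $m<0$, the divisor $H(\beta,m)$ is the sum of the $\lambda^\perp$ over $\lambda\in\beta+L$ with $q(\lambda)=m$. The lattice $K$ acts on these vectors by Eichler transformations, which induce the translations of $\cD$. For $c\neq0$ let $R(c)$ be the number of orbits with $(\lambda,z)=c$, and put $r_c=\sqrt{|m|}/|c|$.

\begin{proposition}\label{prop:heeg}
Let $D=H(\beta,m)$. Then $u(t,Y)$ is independent of $Y$, and
\begin{equation}\label{eq:heeg}
Z_D(s)=(4\pi)^{s-1}\frac{2^{p/2}\pi^{(p+1)/2}\,\Gamma(s/2)}{\sqrt{|\det K|}\;\Gamma((s+p+1)/2)}\sum_{c\ne0}R(c)\,r_c^{s+p-1}.
\end{equation}
If $N=1$, then $C(H(\beta,m),s)=C(\beta,-m,s)$.
\end{proposition}

\begin{proof}
If $(\lambda,z)=0$, then $\lambda^\perp$ is given by an affine equation with real coefficients. The vector $\y(Z)$ is tangent to it, so $\eta$ vanishes on it.

If $(\lambda,z)=c\ne0$, then $\lambda^\perp$ is the quadric $q(Z-Z_\lambda)=-r_c^2$ for some $Z_\lambda\in K_\R$. Fix $Y_0\in\cC$ with $q(Y_0)=1$. Write $Z-Z_\lambda=\tau Y_0+X'$ with $X'\perp Y_0$ real, and put $|X'|^2=-q(X')$. The equation becomes $\tau^2=|X'|^2-r_c^2$. It has a solution in the upper half plane exactly if $|X'|<r_c$, and then $\Im\tau=(r_c^2-|X'|^2)^{1/2}$. Thus the distribution of the zeros does not depend on $Y_0$.

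In the formula of Lemma \ref{lem:radial}, each zero contributes the mass $2\pi$ to the Euclidean Laplacian in $\tau$. In our coordinates $K$ has covolume $2^{-p/2}\sqrt{|\det K|}$, and $t=4\pi\Im\tau$. Hence \eqref{eq:unfold} gives
\[
Z_D(s)=\frac{(4\pi)^{s-1}}s\cdot\frac{2\pi\cdot2^{p/2}}{\sqrt{|\det K|}}\sum_{c\ne0}R(c)\int_{|X'|<r_c}(r_c^2-|X'|^2)^{s/2}\,dX' .
\]
The integral equals $r_c^{s+p-1}\pi^{(p-1)/2}\Gamma(s/2+1)/\Gamma((s+p+1)/2)$. This proves \eqref{eq:heeg}.

If $N=1$, then $L$ is the sum of $K$ and a hyperbolic plane, and
\[
R(c)=\#\{x\in(\beta+K)/cK;\ q(x)\equiv m\bmod c\}.
\]
The lattices $K$ and $L$ have the same Weil representation. So \cite[Proposition 3.2]{BK}, applied to $K$, reads
\[
C(\beta,-m,s)=-\frac{2^{\kappa+1}\pi^{\kappa+s}|m|^{\kappa+s-1}}{\sqrt{|\det K|}\,\Gamma(\kappa+s)\,\zeta(1+2s)}\sum_{c\ge1}R(c)\,c^{-p-2s}.
\]
Now compare with \eqref{eq:heeg} and \eqref{eq:defC}.
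\end{proof}

We check that Theorem \ref{thm:main} yields \eqref{eq:bk} for every $N$. The function $G_{\beta,m}$ is an automorphic Green's function for $H(\beta,m)$ in our sense, by \cite[(4.3), Theorem 4.7 ii)]{BK} and the description of its singularities there. By \cite[(4.4)--(4.6)]{BK}, for large $q(Y)$ the constant term of the series $\Phi_{\beta,m}(Z,\kappa/2+s)$ is the sum of a function homogeneous of degree one and
\[
(2q(Y))^{-s}\big(2\varphi_{\beta,m}(\kappa/2+s)\zeta(1+2s)+B(s)\big).
\]
Here $B$ is holomorphic at $0$, and $B=0$ if $N=1$. By \cite[Proposition 4.2, Definition 4.5]{BK} we have $G_{\beta,m}(\infty)=-B(0)/4$.

This constant term can also be computed by integrating the series term by term. The vectors with $(\lambda,z)=0$ give a function homogeneous of degree one. Any other summand is a fixed function of $(Z-Z_\lambda)/r_c$. Its integral over $K_\R$ is $r_c^pI(\sqrt{q(Y)}/r_c)$, where $I$ depends only on $p$ and $s$. For $y>1$, the eigenvalue equation and \eqref{eq:lapl} show that $I(y)$ is a linear combination of $y^{p+2s}$ and $y^{-2s}$. Comparing with \eqref{eq:heeg}, we get
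\[
2\varphi_{\beta,m}(\kappa/2+s)\zeta(1+2s)+B(s)=J(s)\,Z_{H(\beta,m)}(1+2s),
\]
where the function $J$ depends only on $p$.

By \cite[Proposition 4.3]{BK}, the quotient $\varphi_{\beta,m}(\kappa/2+s)/C(\beta,-m,s)$ also depends only on $p$, and it equals $-1$ at $s=0$. So the case $N=1$ determines $J$ and shows that $J(0)=4$. It follows that, for every $N$,
\[
Z_{H(\beta,m)}(1+2s)=-\tfrac12(4\pi)^{2s}\xi(1+2s)\,C(\beta,-m,s)+B(s)/J(s).
\]
At $s=0$ the last term cancels $G_{\beta,m}(\infty)$, and \eqref{eq:main1} becomes \eqref{eq:bk}.

The right hand side of \eqref{eq:heeg} also makes sense in the two excluded cases, where $p=1$, or $p=2$ and the Witt index is $2$. We use it there as the definition of $Z_D$, extended by linearity. In these cases $\log\|F\|$ need not be integrable, but this is the only obstruction.

\begin{proposition}\label{prop:exc}
Let $L$ be isotropic of signature $(2,p)$ with $p\ge1$. Let $F$ be a quotient of holomorphic modular forms, of weight $k$, whose divisor $D$ is a linear combination of Heegner divisors. Then $b_F(Y)$ is a constant $b_F$. If $\log\|F\|$ is integrable, then
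\[
\frac1{\vol(X_L)}\int_{X_L}\log\|F\|\,\Omega^p=b_F+\lim_{s\downarrow1}\Big(Z_D(s)-\frac k{s-1}\Big).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:radial}, Proposition \ref{prop:form} i) and the count of zeros above apply without change. So $\phi=\log\|F\|$ satisfies
\[
\phi^0(tY)=\alpha(Y)t+k\log t+b_F(Y)+u(t).
\]
Here $u$ vanishes for large $t$ and satisfies \eqref{eq:Zu}. Since $\phi^0$ is continuous, $b_F$ extends continuously to $\cC_1$. It takes finitely many values on compact sets, so it is constant.

The flow $a_t$ is unbounded in each simple factor of $\cG$, so it is mixing by Moore's theorem. The proof of Lemma \ref{lem:equi} then gives $(\sT\varphi)^0(te)\to\bar\varphi$ as $t\to0$, for $\varphi$ smooth with compact support. By \eqref{eq:L1} this extends to all $\varphi\in L^1$. Taking $\varphi=\phi$, we get \eqref{eq:small} with error $o(1)$. The assertion now follows from \eqref{eq:Zu} as before.
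\end{proof}

\section{Examples}

{\bf 1. }
Our definition of $\cK$ also makes sense for $\SL_2(\Z)$. Here $\rho=4\pi y$, $\Omega=dx\,dy/(2\pi y^2)$, $\eta=1$ and $v=2$. Hence
\[
\cE(s)=\frac{(4\pi)^s}{2s}\sum_{\gamma\in\Gamma_P\bs\Gamma}\Im(\gamma\tau)^s .
\]
The classical Kronecker limit formula gives $\cK=12\zeta'(-1)/\zeta(-1)+6-\log\|\Delta\|$. So the formula of Corollary \ref{cor:jensen} takes exactly the form \eqref{eq:rohr}.

\bigskip

{\bf 2. }
Let $F=\sum a(T)e^{2\pi i\tr(TZ)}$ be a Siegel modular form of degree $g\ge2$, and take $\rho=4\pi(\det Y)^{1/g}$. Then $\cK$ is given by \eqref{eq:K} in terms of the Siegel Eisenstein series of weight $0$. If the $a(T)$ are integers, then $\log|F(\infty)|\ge0$, and therefore
\[
\frac1{\vol(X)}\int_X\log\|F\|\,\Omega^n\ge\int_{\dv(F)}\cK .
\]
Equality holds if and only if all the vertex coefficients $a(\lambda_Y)$ are $\pm1$. This is the case for the holomorphic Eisenstein series, where $\lambda_Y=0$ and $a(0)=1$.

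Now let $F$ be a cusp form of degree $2$ and weight $k$ with $a(T_0)\ne0$, where $T_0$ is the form $x^2+xy+y^2$. Almost every $Y$ is equivalent to $\sum y_iv_iv_i^t$ with $y_i>0$, where $\pm v_1,\pm v_2,\pm v_3$ are the minimal vectors of $T_0$. For such a matrix and half-integral $T>0$ we have $\tr(TY)\ge y_1+y_2+y_3$, with equality only for $T=T_0$. Thus
\[
\frac1{\vol(X)}\int_X\log\|F\|\,\Omega^3=\log|a(T_0)|-\frac k3+\int_{\dv(F)}\Big(E^*\Omega-\frac43dd^cE^*\Big)\wedge\Omega .
\]
This applies to Igusa's cusp form of weight $10$, which is a Borcherds product, and equally to his cusp form of weight $12$.

\bigskip

{\bf 3. }
Let $L$ be the sum of two hyperbolic planes, so that we are in one of the excluded cases. The form
\[
F(\tau_1,\tau_2)=\Delta(\tau_1)\Delta(\tau_2)\big(j(\tau_1)-j(\tau_2)\big)
\]
has weight $12$ and divisor $\frac12H(0,-1)$, and $b_F=0$. It does not vanish identically on a boundary curve, so $\log\|F\|$ is integrable. We have
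\[
C(0,1,s)=-\frac{8\pi^{2+s}}{\Gamma(2+s)\zeta(2+2s)}.
\]
Proposition \ref{prop:exc} and the functional equation of $\zeta(s)$ give
\[
\frac1{\vol(X_L)}\int_{X_L}\log\|F\|\,\Omega^2=12\frac{\zeta'(-1)}{\zeta(-1)}+6 .
\]
The same value results from applying \eqref{eq:rohr} in the variable $\tau_1$. This is an independent check of our normalizations.

\end{document}
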